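\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{The Level Set Flow in Arbitrary Co-Dimension\\ is the Envelope of Brakke Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{property_a}{Property A}
\newtheorem*{property_b}{Property B}

\newcommand{\de}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
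\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\maketitle

\begin{abstract}
Ambrosio and Soner showed that their $k$-dimensional level set flow of a compact set $X\subseteq\R^n$ contains every Brakke flow starting in $X$. We prove the converse, for all $n\geq 3$ and $1\leq k<n$: a point belongs to the level set flow if and only if it is reached by integral Brakke flows starting arbitrarily close to $X$. This gives a geometric definition of the level set flow in high co-dimension, and shows that its fattening always reflects an instability of Brakke flows. More generally, a compact subset of space-time is a Hausdorff limit of integral Brakke flows if and only if it satisfies the maximum principle of mean curvature flow. The main difficulty is that different flows in high co-dimension need not meet, and so cannot be cut and pasted. We overcome it by constructing flows that drag exactly flat faces behind them, and by reassembling those faces into new initial data.
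\end{abstract}

\section{Introduction}
A family of $k$-dimensional sub-manifolds of $\R^n$ moves by mean curvature if its normal velocity is the mean curvature vector $\vec H$. To continue such a motion past singularities, or to start it from a rough set, one needs a weak formulation. Two are available in every co-dimension. In Brakke's \cite{Bra}, the moving object is a $k$-dimensional measure, and solutions are not unique. The level set flow, introduced in co-dimension one in \cite{ES1,CGG} and in general by Ambrosio and Soner \cite{AS}, uses a viscosity solution to assign to each compact set $X$ a unique family of compact sets $(X_t)_{t\geq0}$, which may fail to be $k$-dimensional. The two notions are linked by \cite[Thm. 5.4]{AS}: a Brakke flow that starts in $X$ lies in $X_t$ at time $t$.

Because of this inclusion, identifying the level set flow amounts to a strong uniqueness theorem. This is how Hershkovits \cite{Her1,Her2} proved uniqueness for the smooth flows emanating from Reifenberg flat sets. It is customary to go further and to regard $X_t$ as the totality of the possible evolutions of $X$. In co-dimension one there is good reason to do so, since almost every level set of the viscosity solution is a Brakke flow \cite{ES4,Ilm1}, and since $X_t$ can be defined by avoidance of smooth flows \cite{Ilm2}.

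Neither reason survives in high co-dimension. The nearby level sets are then hypersurfaces, which are not $k$-dimensional flows of any kind, and smooth flows can cross. The resulting lack of a geometric definition is pointed out in \cite{Her2}. The known descriptions of $X_t$ are through De Giorgi's barriers \cite{AS,BN} and through controlled martingales \cite{ST}. Both allow a fresh piece of surface, or a fresh $k$-plane, to be inserted at any time and place, which is exactly what a mean curvature flow cannot do. To our knowledge, it has remained open whether the level set flow contains points that no nearby mean curvature flow can reach. We show that it does not.

\begin{definition}[\cite{Bra,Ilm1}]\label{brakke_def}
A family of Radon measures $(\mu_t)_{t\geq0}$ on $\R^n$ is a $k$-dimensional \textbf{integral Brakke flow} if for almost every $t$, $\mu_t$ is the weight of an integral $k$-varifold with mean curvature $\vec H\in L^2(\mu_t)$, and
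\begin{equation}\label{brakke_ineq}
\mu_b(\zeta(\cdot,b))-\mu_a(\zeta(\cdot,a))\leq\int_a^b\!\!\int\left(-\zeta|\vec H|^2+\nabla\zeta\cdot\vec H+\partial_t\zeta\right)d\mu_t\,dt
\end{equation}
for all $0\leq a<b$ and all non-negative $\zeta\in C^1_c(\R^n\times[0,\infty))$. Its \textbf{track} is the closure of $\bigcup_t\spt\mu_t\times\{t\}$. A measure is \textbf{polyhedral} if it is a finite sum of restrictions of $\Hh^k$ to closed $k$-simplices.
\end{definition}

Throughout, $n\geq3$ and $1\leq k<n$. Brakke flows in $\R^n$ are assumed to have compactly supported initial measure, and $N(X,\de)$ is the open $\de$-neighborhood of $X$.

\begin{theorem}\label{main_thm}
Let $X\subseteq\R^n$ be compact, and let $(X_t)_{t\geq0}$ be its $k$-dimensional level set flow in the sense of \cite{AS}. Then for every $t\geq0$,
\begin{equation}\label{envelope}
X_t=\bigcap_{\de>0}\;\bigcup\left\{\spt\mu_t\;\middle|\;\mu\text{ is an integral Brakke flow with }\spt\mu_0\subseteq N(X,\de)\right\}.
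\end{equation}
Moreover, for every $\de>0$ there is a single integral Brakke flow, starting from a polyhedral measure in $N(X,\de)$, whose track is within Hausdorff distance $\de$ of $\bigcup_tX_t\times\{t\}$.
\end{theorem}

Formula \eqref{envelope} may be taken as a definition of the level set flow that makes no reference to viscosity solutions. It also shows that no smaller notion of set flow can control all Brakke flows in a stable way.

\begin{corollary}\label{stab_cor}
Let $X,Y\subseteq\R^n$ be compact and let $t\geq0$. Then $X_t\subseteq Y$ if and only if for every $\delta>0$ there is $\de>0$ such that every integral Brakke flow with $\spt\mu_0\subseteq N(X,\de)$ satisfies $\spt\mu_t\subseteq N(Y,\delta)$.
\end{corollary}

Thus uniqueness in the sense of \cite{Her2} is equivalent to stability within the class of integral Brakke flows. Taking $Y=\emptyset$, the extinction time of the level set flow is the limit, as $\de\to0$, of the longest lifetime of an integral Brakke flow starting in $N(X,\de)$.

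\begin{remark}
Smooth flows do not suffice in \eqref{envelope}. The level set flow of two linked circles in $\R^3$ can develop an interior \cite{BNP}, while a smooth closed curve that starts near one of the circles stays near the evolution of that circle. The flows we construct use the freedom that Definition \ref{brakke_def} allows: they have junctions and high multiplicities, and they lose mass suddenly. We do not bound their mass as $\de\to0$, and we make no claim about flows starting exactly on $X$.
\end{remark}

Our method characterizes all limits of Brakke flows, and not only the largest one. For a $k$-plane $P$ through the origin and a symmetric matrix $A$, write $\tr_PA$ for the trace of $A$ restricted to $P$. The symbols $\nabla$ and $\nabla^2$ denote spatial derivatives.

\begin{definition}\label{wsf_def}
A compact set $K\subseteq\R^n\times[0,\infty)$ is a $k$-dimensional \textbf{weak set flow} if the following holds. Whenever $\varphi$ is smooth and $\varphi|_K$ has a local maximum at a point with $t>0$, there is a $k$-plane $P\perp\nabla\varphi$ such that $\partial_t\varphi\geq\tr_P\nabla^2\varphi$ at that point.
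\end{definition}

\begin{theorem}\label{closure_thm}
A compact set $K\subseteq\R^n\times[0,\infty)$ is a $k$-dimensional weak set flow if and only if it is a Hausdorff limit of tracks of $k$-dimensional integral Brakke flows.
\end{theorem}

Both theorems follow from an exact controllability statement. Near a weak set flow, one can prescribe the final slice of a Brakke flow at will. Open subsets of $\R^n\times[0,\infty)$ are understood in the relative topology, and $W_t$ denotes the time $t$ slice of $W$.

\begin{theorem}\label{reach_thm}
Let $K$ be a $k$-dimensional weak set flow and let $O\supseteq K$ be open. There is an open set $W$, with $K\subseteq W\subseteq O$, having the following property. For every $t\geq0$ and every polyhedral measure $\nu$ supported in $W_t$, there is an integral Brakke flow with track in $O$, with $\mu_0$ polyhedral, and with $\mu_t=\nu$.
\end{theorem}

Let us describe the proof. Brakke flows can be added, and can be restarted from any part of their mass. One would therefore like to assemble a new closed surface from pieces of flows that have already been constructed. The pieces must fit together exactly, along $(k-1)$-dimensional edges. In high co-dimension curved sheets will not fit in this way, but flat ones can be made to. We thus keep track of the points through which a flow passes with an \emph{exactly flat} piece of prescribed direction.

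Such pieces are produced in Section \ref{exist_sec}. We work inside a $(k+1)$-plane, with a heavy hypersurface that is symmetric about a mirror, and attach to it a light face lying in the mirror. Symmetry keeps the face flat. Since the face is light, the hypersurface moves almost as if it were not there, and drags the face along. This gives flat pieces in a small set of directions only. A second construction, in which a face is born out of a crossing of two nearly parallel sheets, turns the available directions by a right angle, and repeating it yields all directions. In Section \ref{reach_sec} we deduce that the set $W$ of points at which all directions are available cannot recede faster than the level set equation permits. A comparison argument then gives $K\subseteq W$.

The scheme of defining an open set of good points, propagating it by local barriers and concluding by comparison is that of Barles and Souganidis \cite{BS}. The flows of Section \ref{exist_sec} are obtained by Ilmanen's elliptic regularization \cite{Ilm1}, which was adapted to junctions in \cite{SW} and to contact angles in \cite{Tas}. That a crossing can open up into triple junctions goes back to \cite{Bra}. An elliptic relative of Theorem \ref{main_thm} is the description of minimal hulls in $\R^3$ by minimal discs \cite{DF}.

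\section{Existence of Flows with Flat Faces}\label{exist_sec}
After recording some operations on Brakke flows (Section \ref{op_sec}), we construct flows with a flat face whose size is controlled by a barrier (Section \ref{mirror_sec}). We then use an explicit barrier to create such a face where there was none (Section \ref{seed_sec}).

\subsection{Operations on Brakke Flows}\label{op_sec}
The class of integral Brakke flows is preserved by rigid motions and parabolic rescalings, and a flow in an affine subspace is also a flow in $\R^n$. We will further use the following facts.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Sums.} A finite sum of integral Brakke flows is an integral Brakke flow. Indeed, the first variation is additive, so the mean curvature of the sum is a weighted average of the mean curvatures of the summands. Hence $\int\nabla\zeta\cdot\vec H$ is additive and $\int\zeta|\vec H|^2$ is sub-additive.
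\item \emph{Restarting.} If $\mu$ and $(\mu'_t)_{t\geq s}$ are integral Brakke flows and $\mu'_s\leq\mu_s$, then following $\mu$ before time $s$ and $\mu'$ after time $s$ gives an integral Brakke flow. At time $s$ we may use either $\mu_s$ or $\mu'_s$. This is immediate from \eqref{brakke_ineq}. In particular, a flow may be set to zero after any time.
\item \emph{Compactness} \cite[7.1]{Ilm1}. A sequence of integral Brakke flows with locally uniformly bounded mass has a subsequence that converges, at every time, to an integral Brakke flow.
\end{enumerate}

\subsection{Elliptic Regularization with a Mirror}\label{mirror_sec}
In the rest of Section \ref{exist_sec} we work in $\R^{k+1}$, with coordinates $(x,y)=(x_1,\ldots,x_k,y)$, and set
\[
P_0=\{y=0\},\qquad Q_0=\{x_1=0\},\qquad\Omega=\{x_1>0\}.
\]
Write $E^*$ for the reflection of $E$ across $Q_0$. For an integer $m\geq1$ and a set $E\subseteq\Omega$ of locally finite perimeter, define
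\begin{equation}\label{nu_def}
\nu_m[E]=m\,|D1_{E\cup E^*}|+|D1_E|+|D1_{E^*}|.
\end{equation}
This is the weight of an integral varifold. It has multiplicity $m+1$ on $\partial^*E\cap\Omega$ and on its mirror image, and multiplicity $2$ on the flat face $\partial^*E\cap Q_0$. By \eqref{nu_def}, it is lower semi-continuous under $L^1_{loc}$ convergence of $E$. We use the same notation for subsets of $\Omega\times\R$.

\begin{definition}\label{barrier_def}
Let $B\subseteq\R^{k+1}$ be an open ball centered at the origin. A smooth function $\Phi$ on $(\bar B\cap\bar\Omega)\times[a,b]$ is an \textbf{$m$-barrier} if it is positive on $\partial B$ and satisfies the following two conditions.
\begin{enumerate}[label=(B\arabic*)]
\item At every point where $\Phi=0$, at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\nabla\Phi\neq0$ and $\partial_t\Phi>\Delta\Phi-\nabla^2\Phi\left(\frac{\nabla\Phi}{|\nabla\Phi|},\frac{\nabla\Phi}{|\nabla\Phi|}\right)$;
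\item $\partial_t\Phi>(k+2)\|\nabla^2\Phi\|$, where $\|\cdot\|$ is the operator norm.
\end{enumerate}
\item $\partial_{x_1}\Phi<-\frac{1}{m+1}|\nabla\Phi|$ at every point where $x_1=0$ and $\Phi\leq0$.
\end{enumerate}
\end{definition}

Condition (B1) says that $\{\Phi\leq0\}$ shrinks strictly faster than by mean curvature. Note that (i) and (ii) are open conditions on the derivatives of $\Phi$, and that both persist when $\partial_t\Phi$ is increased.

\begin{proposition}\label{mirror_prop}
Let $\Phi$ be an $m$-barrier on $[0,\tau]$, and let $E\subseteq B\cap\Omega$ be a finite union of convex polytopes containing $\{\Phi(\cdot,0)\leq0\}\cap\Omega$. Then there is a $k$-dimensional integral Brakke flow in $\bar B$, with $\mu_0=\nu_m[E]$, such that
\begin{equation}\label{face}
\mu_t\geq\Hh^k\llcorner\left(Q_0\cap\{\Phi(\cdot,t)<0\}\right)\qquad\text{for all }0<t<\tau.
\end{equation}
\end{proposition}

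\begin{proof}
Let $M$ be the total mass of $\nu_m[E]$. Let $z$ be the last coordinate on $\R^{k+1}\times\R$ and let $e=\partial_z$.

\emph{Step 1: translating solutions.} Fix $\de>0$ and set $w=\exp(-z/\de)$. Among the sets $\bE\subseteq\Omega\times\R$ of locally finite perimeter that agree with $E\times\R$ in $\{z<0\}$, we minimize
\[
I(\bE)=\int_{\{z\geq0\}}w\,d\nu_m[\bE].
\]
Intersecting with the convex cylinder $B\times\R$ does not increase any of the three weighted perimeters in \eqref{nu_def}. The direct method therefore gives a minimizer $\bE_\de\subseteq B\times\R$, and comparison with $E\times\R$ gives $I(\bE_\de)\leq\de M$.

Let $V$ be the integral varifold in $\{z>0\}$ with weight $\nu_m[\bE_\de]$. The flow of a vector field that commutes with the reflection preserves $\Omega\times\R$, so the first variation of $\int w\,dV$ vanishes along such fields. As $V$ is symmetric, the first variation along an arbitrary field equals that along its symmetrization, and so vanishes too. Hence $V$ has mean curvature $-e^\perp/\de$, and $V^\de_t=V-(t/\de)e$ is a $(k+1)$-dimensional integral Brakke flow in $\{z>-t/\de\}$.

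\emph{Step 2: mass bounds.} Testing the first variation with $g(z)e$ gives
\[
\int g'(z)|e^\top|^2\,dV=\frac1\de\int g(z)|e^\perp|^2\,dV\qquad\text{for }g\in C^1_c(0,\infty).
\]
Thus the push-forward of $|e^\top|^2V$ to the $z$-axis has a non-increasing density $f$, and that of $|e^\perp|^2V$ is $-\de f'$. It follows that $\int w\,dV=-\de\int_0^\infty(wf)'=\de f(0+)$, so $f\leq M$. Therefore
\begin{equation}\label{mass_bd}
V(\{a<z<b\})\leq(b-a+\de)M,\qquad\int|e^\perp|^2\,dV\leq\de M.
\end{equation}
Also $\nu_m[\bE_\de](\{z=0\})\leq\de M$. By the Cauchy--Schwarz inequality, for $t>0$ and almost every $z\in(t/\de,t/\de+1)$, the slice of $\bE_\de$ at height $z$ satisfies
\begin{equation}\label{slice_bd}
|(\bE_\de)_z\triangle E|\leq\de M+\int_{\{0<z'<z\}}|e^\perp|\,dV\leq\de M+M\sqrt{t+\de+\de^2}.
\end{equation}

\emph{Step 3: the limit.} By \eqref{mass_bd} and compactness, along a sequence $\de\to0$ the flows $V_t^\de$ converge, for $t>0$, to an integral Brakke flow $\tilde\mu_t$ in $\R^{k+2}$. Translating $V^\de_t$ by $he$ is the same as shifting time by $-\de h$. For $0\leq\zeta\in C^2_c$, the function $V_t^\de(\zeta)-C_\zeta t$ is non-increasing, with $C_\zeta$ independent of $\de$. Consequently $\tilde\mu_t$ is invariant under vertical translations for all but countably many $t$. As in \cite[Sec. 8]{Ilm1}, at those times $\tilde\mu_t=\mu_t\times\mathcal L^1$, and taking left limits at the remaining times makes $(\mu_t)_{t>0}$ a $k$-dimensional integral Brakke flow. It is supported in $\bar B$, and has mass at most $M$ by \eqref{mass_bd}.

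By \eqref{slice_bd} and lower semi-continuity, applied first as $\de\to0$ and then as $t\to0$, every weak limit of $\mu_t$ as $t\to0$ dominates $\nu_m[E]$. Such a limit has mass at most $M$, so it equals $\nu_m[E]$. We may thus set $\mu_0=\nu_m[E]$.

\emph{Step 4: the flat face.} Replace $\Phi$ by $\exp(-\Lambda t)\Phi$. This does not affect (B2) or the sign of $\Phi$. For $\Lambda$ large, (i) or (ii) now holds on the whole compact set $\{\Phi\leq0\}$: near $\{\Phi=0\}$ by openness, and elsewhere because the new term $-\Lambda\Phi$ in the time derivative gives (ii).

Let $\Phi_\de(x,y,z)=\Phi(x,y,\de z)$, and let $D$ denote the gradient in $\R^{k+2}$. Since $\partial_t\Phi>0$ wherever $\nabla\Phi=0$, the unit field $\bn=D\Phi_\de/|D\Phi_\de|$ is smooth on $\{\Phi_\de\leq0\}$. If $\bn'$ is its $\R^{k+1}$-component, then
\[
\frac{|D\Phi_\de|}{w}\dv(w\bn)=\Delta\Phi-\nabla^2\Phi(\bn',\bn')-\partial_t\Phi+O(\de).
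\]
For small $\de$ this is negative on $\{\Phi_\de\leq0\}$. Otherwise we could pass to a limit point in $\{\Phi\leq0\}$ and to a limit $v$ of $\bn'$, with $\partial_t\Phi\leq\Delta\Phi-\nabla^2\Phi(v,v)$. Here $|v|\leq1$, and $v=\nabla\Phi/|\nabla\Phi|$ if $\nabla\Phi\neq0$, which contradicts both (i) and (ii). Writing $\beta=1/(m+1)$, condition (B2) also gives $c>0$ such that $\beta+\bn\cdot\partial_{x_1}\leq-c$ on $\{x_1=0,\ \Phi_\de\leq0\}$ for small $\de$.

Set
\[
\mathbf G=\{x_1>0,\ 0<z<\tau/\de,\ \Phi_\de<0\}\setminus\bE_\de .
\]
Split $\partial^*\mathbf G$ into three parts: $S_0$ is the part in $Q_0\times\R$, $S_1$ is the part of the remainder that lies in $\partial^*\bE_\de$, and $S_2$ is the rest. The part of $\partial^*\mathbf G$ in $\{z=0\}$ belongs to $S_1$, by the hypothesis on $E$. So, up to a null set, $S_2$ consists of points of $\{\Phi_\de=0\}$, where the outer normal of $\mathbf G$ is $\bn$, and points of $\{z=\tau/\de\}$. Minimality and the divergence theorem on $\mathbf G$ give
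\begin{align*}
0\leq\frac{I(\bE_\de\cup\mathbf G)-I(\bE_\de)}{2(m+1)}&=\int_{S_2}w-\int_{S_1}w+\beta\int_{S_0}w\\
&\leq\int_{\mathbf G}\dv(w\bn)+\int_{S_0}w\,(\beta+\bn\cdot\partial_{x_1})+2|B|\exp(-\tau/\de^2).
\end{align*}
Hence, for every $\tau'<\tau$,
\[
\Hh^{k+1}(S_0\cap\{z\leq\tau'/\de\})\leq\frac{2|B|}{c}\exp\left(-\frac{\tau-\tau'}{\de^2}\right)\longrightarrow0 .
\]
Almost every point of $\{x_1=0,\ 0<z<\tau/\de,\ \Phi_\de<0\}$ outside $S_0$ lies in $\partial^*\bE_\de$, where $V$ has multiplicity $2$. Letting $\de\to0$ proves \eqref{face} outside the countable set of Step 3, and taking left limits proves it for all $0<t<\tau$.
\end{proof}

\subsection{Creation of a Flat Face}\label{seed_sec}
We say that a measure \textbf{contains a disc} of the $k$-plane $P$ at the point $p$ if it dominates $\Hh^k\llcorner((p+P)\cap B(p,r))$ for some $r>0$. The next result produces a flat piece perpendicular to $P_0$ out of pieces that are almost parallel to $P_0$.

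\begin{proposition}\label{seed_prop}
For every $\theta>0$ there are $\tau>0$ and a $k$-dimensional integral Brakke flow in the closed unit ball of $\R^{k+1}$ such that:
\begin{enumerate}
\item $\mu_0$ is polyhedral, and its simplices make an angle at most $\theta$ with $P_0$.
\item For every $0<t\leq\tau$, $\mu_t$ contains a disc of $Q_0$ at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
By rescaling, it is enough to construct the flow in the ball $B$ of radius $5\sqrt k+2$. Let $\alpha=\min\{1/10,\theta/2\}$, and for $0\leq\eta\leq1$ define
\[
E_\eta=\left\{x_1>0,\ \ |y|<2\alpha\min\{x_1+\eta,\ 5-|x_1|,\ldots,5-|x_k|\}\right\}.
\]
The polytope $E_0$ touches $Q_0$ only along $\{x_1=y=0\}$, and all its facets have slope $2\alpha$ over $P_0$. Thus $\nu_m[E_0]$ satisfies (1) for every $m$. Moreover $\nu_m[E_\eta]\to\nu_m[E_0]$ as $\eta\to0$.

Set $\delta=\alpha^2/50$ and $\gamma=\alpha/(100k)$. Choose a smooth convex function $h$ and a number $L>0$ such that $h=0$ on $(-\infty,0]$, $h'=1$ on $[L,\infty)$ and $h''\leq\gamma$. Then
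\begin{equation}\label{h_prop}
(h')^2\leq2\gamma h,\qquad h(\xi)-\xi h'(\xi)\geq-Lh'(\xi),\qquad h(\xi)\geq\xi-L.
\end{equation}
For a large constant $\Lambda\geq L$, to be fixed below, and for $\tau$ with $\sqrt\tau\leq\min\{\gamma/2,1/(2\Lambda)\}$, define for $0<t\leq\tau$
\begin{equation}\label{seed_barrier}
\Phi=\sqrt{y^2+\delta^2t}-\alpha\left(\sqrt{x_1^2+t}-\frac{\sqrt t}{2}+x_1\right)+\sqrt t\,h(\xi),\qquad\xi=\frac{|x|-1}{\sqrt t}+\Lambda .
\end{equation}
The middle term describes a wedge whose edge opens up at speed comparable to $t^{-1/2}$. The last term cuts the wedge off. It vanishes for $|x|\leq1/2$, so $\Phi$ is smooth, and $\Phi=(\delta-\alpha/2)\sqrt t<0$ at the origin.

By \eqref{h_prop}, for $x_1\geq0$ we have $\Phi\geq|y|-2\alpha x_1-\alpha\sqrt t/2+(|x|-1)_+$. Hence on $\{\Phi\leq0\}$,
\[
|x|\leq2,\qquad|y|\leq2\alpha(x_1+\sqrt t/4).
\]
In particular $\Phi>0$ on $\partial B$, and $\{\Phi(\cdot,\eta^2)\leq0\}\cap\Omega\subseteq E_\eta$ for $0<\eta<\sqrt\tau$. On $Q_0$ we have $\partial_{x_1}\Phi=-\alpha$ and $|\nabla\Phi|\leq3$, so (B2) holds for any $m>3/\alpha$. Fix such an $m$.

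To check (B1), write $\rho=\sqrt{y^2/t+\delta^2}$ and $r=\sqrt{x_1^2/t+1}$. Differentiating and using \eqref{h_prop},
\begin{align}
\sqrt t\,\partial_t\Phi&\geq\frac\alpha4-\frac{\alpha}{2r}+\frac{\Lambda-L}{2}h'(\xi),\label{seed_t}\\
\sqrt t\,\nabla^2\Phi&=\frac{\delta^2}{\rho^3}\,dy^2-\frac{\alpha}{r^3}\,dx_1^2+A.\label{seed_hess}
\end{align}
Here $A$ comes from the last term of \eqref{seed_barrier}. It acts on the $x$ variables, with eigenvalues $h''$ and $h'\sqrt t/|x|$, so $0\leq A\leq\gamma$.

Where $h(\xi)\geq\alpha/8$, convexity bounds $h'(\xi)$ below by a positive constant that does not depend on $\Lambda$. Since $\sqrt t\,\|\nabla^2\Phi\|\leq\delta^{-1}+\alpha+\gamma$, inequality \eqref{seed_t} gives (ii) there once $\Lambda$ is large. Fix such a $\Lambda$.

Consider next a point where $\Phi=0$ and $h(\xi)\leq\alpha/8$. There $\rho\geq\alpha/2-h\geq3\alpha/8$, so
\[
\frac{\delta^2}{\rho^3}\leq\frac{\alpha}{100},\qquad|\partial_y\Phi|=\sqrt{1-\delta^2/\rho^2}\geq\frac12 .
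\]
By \eqref{h_prop} we have $h'\leq\alpha$, so $|\partial_{x_1}\Phi|\leq3\alpha<1/2$. Thus $\nabla\Phi\neq0$, and the square of the $x_1$-component of $\nabla\Phi/|\nabla\Phi|$ is at most $1/2$. By \eqref{seed_hess}, the trace of $\sqrt t\,\nabla^2\Phi$ over $\nabla\Phi^\perp$ is at most $\alpha/50-\alpha/(2r^3)$. As $r^{-1}-r^{-3}\leq2/5$ for $r\geq1$, \eqref{seed_t} gives
\[
\sqrt t\left(\partial_t\Phi-\tr_{\nabla\Phi^\perp}\nabla^2\Phi\right)\geq\frac\alpha4-\frac\alpha2\left(\frac1r-\frac1{r^3}\right)-\frac{\alpha}{50}>0,
\]
which is (i).

So $\Phi$ is an $m$-barrier on $[\eta^2,\tau]$ for every small $\eta>0$, with $m$ independent of $\eta$. Proposition \ref{mirror_prop} gives flows $\mu^\eta$ with $\mu_0^\eta=\nu_m[E_\eta]$ and
\[
\mu^\eta_t\geq\Hh^k\llcorner\left(Q_0\cap\{\Phi(\cdot,t+\eta^2)<0\}\right),\qquad0<t<\tau-\eta^2 .
\]
A subsequential limit as $\eta\to0$ starts from $\nu_m[E_0]$ and satisfies (2), with $\tau/2$ in place of $\tau$.
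\end{proof}

\section{Reachability}\label{reach_sec}
In Section \ref{prelim_sec} we recall what we need about the level set flow. In Section \ref{prop_sec} we define the set $W$ of Theorem \ref{reach_thm} and show how it propagates. The theorems are proved in Section \ref{concl_sec}.

\subsection{Preliminaries}\label{prelim_sec}
For $0\neq v\in\R^n$ and a symmetric matrix $A$, let
\[
F(v,A)=\min\{\tr_PA\mid P\perp v\text{ is a $k$-plane}\},
\]
the sum of the $k$ smallest eigenvalues of $A$ on $v^\perp$. This function is continuous for $v\neq0$ and non-decreasing in $A$. Given a compact set $X$, let $u\geq0$ be the uniformly continuous viscosity solution of
\begin{equation}\label{lsf_eq}
\partial_tu=F(\nabla u,\nabla^2u),\qquad u(\cdot,0)=\operatorname{dist}(\cdot,X).
\end{equation}
The level set flow of $X$ is $X_t=\{u(\cdot,t)=0\}$. We use two results from \cite{AS}.

\begin{property_a}[{\cite[Sec. 2]{AS}}]
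Composing $u$ with a non-decreasing, uniformly continuous function gives another solution of the equation. Thus $\{u(\cdot,t)\leq\de\}$ is the level set flow of $\overline{N(X,\de)}$. By comparison with shrinking balls, the sets $\{u\leq\de\}$ are compact in space-time.
\end{property_a}

\begin{property_b}[{\cite[Thm. 5.4]{AS}}]
If $\mu$ is a $k$-dimensional integral Brakke flow and $\spt\mu_0\subseteq X$, then $\spt\mu_t\subseteq X_t$ for all $t\geq0$.
\end{property_b}

The following facts are standard, and we include the short proofs.

\begin{lemma}\label{wsf_lemma}
The set $\{u=0\}$ is a weak set flow. So is the track of an integral Brakke flow, and so is any compact Hausdorff limit of weak set flows.
\end{lemma}

\begin{proof}
Let $K=\{u=0\}$. The solutions $\min\{ju,1\}$ increase to $1-1_K$ as $j\to\infty$, so $1-1_K$ is a viscosity super-solution. If $\varphi|_K$ has a local maximum at a point, then $1-1_K-\varphi$ has a local minimum there. The super-solution inequality is then the condition of Definition \ref{wsf_def}, also when $\nabla\varphi=0$.

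For the other two claims, we may assume that the maximum is strict and equal to $0$, by subtracting from $\varphi$ a constant and the fourth power of the distance to the maximum point $Z$. A strict local maximum on a Hausdorff limit is a limit of local maxima on the approximating sets, and the corresponding planes sub-converge. This proves the last claim.

Finally, let $K$ be the track of $\mu$, and suppose that $\partial_t\varphi<\tr_P\nabla^2\varphi$ at $Z$ for all $P\perp\nabla\varphi$. By compactness of the Grassmannian, there is $C>0$ such that near $Z$,
\[
\partial_t\varphi-\tr_P\nabla^2\varphi\leq C|P\nabla\varphi|^2\qquad\text{for all $k$-planes }P,
\]
where $P\nabla\varphi$ is the projection of $\nabla\varphi$ to $P$. For small $\delta>0$, the function $\zeta=(\varphi+\delta)_+^3$ can be cut off outside a small neighborhood of $Z$ without changing it near the points of $K$ in that neighborhood. On $K$ it satisfies
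\[
\partial_t\zeta-\tr_P\nabla^2\zeta\leq(3C\delta-6)(\varphi+\delta)_+|P\nabla\varphi|^2\leq0 .
\]
Since $\int\nabla\zeta\cdot\vec H\,d\mu_t=-\int\tr_{T\mu_t}\nabla^2\zeta\,d\mu_t$, inequality \eqref{brakke_ineq} gives $\mu_t(\zeta(\cdot,t))=0$ for all $t$. This is impossible, as $\zeta(Z)>0$ and $Z\in K$.
\end{proof}

\subsection{Propagation of Flat Pieces}\label{prop_sec}
Fix an open set $O\subseteq\R^n\times[0,\infty)$, and let $G$ be the Grassmannian of $k$-planes in $\R^n$. Call an integral Brakke flow \textbf{admissible} if its track lies in $O$ and its initial measure is polyhedral. Call a triple $(p,t,P)\in O\times G$ \textbf{reachable} if for some admissible flow, $\mu_t$ contains a disc of $P$ at $p$. Every triple with $t=0$ is reachable, as one can take a small simplex and let it vanish at once.

Let $\mathcal A\subseteq O\times G$ be the interior of the set of reachable triples, and put
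\begin{equation}\label{W_def}
W=\{(p,t)\in O\mid(p,t,P)\in\mathcal A\text{ for all }P\in G\}.
\end{equation}
Since $G$ is compact, $W$ is open. We say that a polyhedral measure is \textbf{available at time $s$} if $(p,s,P)$ is reachable whenever $p$ lies in one of its simplices and $P$ is the direction of that simplex. In particular, every polyhedral measure supported in $W_s$ is available at time $s$.

\begin{lemma}\label{restart_lemma}
Let $\nu$ be available at time $s$.
\begin{enumerate}
\item There is an admissible flow with $\mu_s=\nu$.
\item Let $(\mu'_t)_{t\geq s}$ be an integral Brakke flow with $\mu'_s=\nu$, whose track over $[s,t]$ lies in $O$. If $\mu'_t$ contains a disc of $P$ at $p$, then $(p,t,P)$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Each simplex of $\nu$ is compact, so it is covered by finitely many discs, each contained in the time $s$ slice of an admissible flow. Add all these flows, over all the simplices. The sum is admissible and dominates $\nu$ at time $s$. For (1), replace it by $\nu$ at time $s$ and by zero afterwards. For (2), follow $\mu'$ on $(s,t]$ and set the flow to zero afterwards.
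\end{proof}

\begin{lemma}\label{short_lemma}
There is $c=c(k)\in(0,1)$ with the following property. Suppose that $B(p,r)\times[s,s+r^2]\subseteq O$, and that all triples over $B(p,r)\times\{s\}$ are reachable. Then so are all triples over $B(p,r/2)\times[s,s+cr^2]$. In particular, $O\cap\{t=0\}\subseteq W$.
\end{lemma}

\begin{proof}
Take the flow of Proposition \ref{seed_prop} with $\theta=1$, and rescale it by $r/2$. Given $q\in B(p,r/2)$ and $P\in G$, embed $\R^{k+1}$ isometrically in $\R^n$ so that the origin goes to $q$ and $Q_0$ goes to $q+P$. The flow then lies in $B(p,r)$, so its initial measure is available at time $s$. Apply Lemma \ref{restart_lemma}.
\end{proof}

The next lemma is the only place where we use $n\geq3$.

\begin{lemma}\label{turn_lemma}
If $t>0$ and $(p,t,P)\in\mathcal A$ for one plane $P$, then $(p,t)\in W$.
\end{lemma}

\begin{proof}
Say that $Q\in G$ is a \emph{turn} of $P$ if $Q=S\oplus\R v$, where $S\subseteq P$ has dimension $k-1$ and $0\neq v\perp P$. We first show that $(p,t,Q)\in\mathcal A$ for every turn $Q$ of $P$.

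Choose $0<\delta<t$ so that every triple within $\delta$ of $(p,t,P)$ in each of the three variables is reachable. Identify $P\oplus\R v$ with $\R^{k+1}$ so that $P=P_0$ and $Q=Q_0$. Take the flow of Proposition \ref{seed_prop} with $\theta=\delta/2$, rescaled so that it lies in $B(0,\delta/2)$ and so that $\tau\leq\delta/2$. Given $(p',t',Q')$ sufficiently close to $(p,t,Q)$, rotate the flow by a rotation close to the identity that takes $Q$ to $Q'$, translate it by $p'$, and start it at time $t'-\tau$. Its initial measure is available at that time, and at time $t'$ it contains a disc of $Q'$ at $p'$. By Lemma \ref{restart_lemma}, $(p',t',Q')$ is reachable. Thus $(p,t,Q)\in\mathcal A$.

It remains to see that any two $k$-planes are joined by a chain of turns. If $n=k+1$, a turn replaces the normal by any vector orthogonal to it. As $n\geq3$, two turns suffice. Suppose that $n\geq k+2$. Any two $k$-planes are joined by a chain in which consecutive planes share a $(k-1)$-plane, so consider $S\oplus\R a$ and $S\oplus\R b$ with $a,b\perp S$. There is $v\neq0$ orthogonal to $S$, $a$ and $b$. Then $S\oplus\R v$ is a turn of $S\oplus\R a$, and $S\oplus\R b$ is a turn of $S\oplus\R v$.
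\end{proof}

We can now prove that $W$ does not recede faster than \eqref{lsf_eq} allows.

\begin{proposition}\label{super_prop}
Let $Z=(p_0,t_0)\in O$ with $t_0>0$. Let $\varphi$ be smooth, with $\varphi(Z)=0$, and suppose that $\{\varphi<0\}\subseteq W$ in a neighborhood of $Z$. Assume that one of the following holds at $Z$:
\begin{enumerate}[label=(\alph*)]
\item $\nabla\varphi\neq0$ and $\partial_t\varphi>F(\nabla\varphi,\nabla^2\varphi)$;
\item $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\partial_t\varphi>0$.
\end{enumerate}
Then $Z\in W$.
\end{proposition}

\begin{proof}
In case (b), let $c$ be as in Lemma \ref{short_lemma}. For small $r$, Taylor's theorem gives $\varphi<0$ on $B(p_0,r)\times\{t_0-cr^2/2\}$. By that lemma, all triples over a neighborhood of $Z$ are reachable, so $Z\in W$.

In case (a), translate so that $Z=(0,0)$, and normalize so that $|\nabla\varphi(Z)|=1$. Choose a $k$-plane $P\perp\nabla\varphi(Z)$ that attains the minimum defining $F$. On $P\oplus\R\nabla\varphi(Z)\cong\R^{k+1}$, let $y$ be the coordinate along $\nabla\varphi(Z)$, and let $x_1,\ldots,x_k$ diagonalize $\nabla^2\varphi(Z)|_P$, with eigenvalues $\kappa_1,\ldots,\kappa_k$. With $a=\partial_t\varphi(Z)$, choose $0<\sigma<1$ such that $a-\sigma>\sum_i(\kappa_i+\sigma)$, and set
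\[
\psi(x,y,t)=y+\frac12\sum_{i=1}^k(\kappa_i+\sigma)x_i^2+Cy^2+(a-\sigma)t .
\]
This function is even in $x_1$. Fix $C$ large and then $r\in(0,1)$ small, and let $B=B(0,r)\subseteq\R^{k+1}$. By Taylor's theorem and continuity, we can arrange that
\begin{equation}\label{psi_above}
\psi\geq\varphi+\frac\sigma2|t|\qquad\text{on }\bar B\times[-r,0],
\end{equation}
and that $\psi$ satisfies inequality (i) of Definition \ref{barrier_def} at every point of $\bar B$. We also require that the $n$-dimensional cylinder $B(0,2r)\times[-2r,2r]$ lie in $O$, and that $\{\varphi<0\}\subseteq W$ inside it.

We now turn $\psi$ into a barrier. Let $\chi\geq0$ be a smooth radial function whose zero set is $\bar B(0,r/2)$, and which is so large on $\partial B$ that $\psi+\chi/3\geq1$ on $\partial B\times[-r,r]$. For $\Lambda\geq1/r$ put $\tau=1/\Lambda$ and
\[
\Psi=\psi+\exp(\Lambda t)\chi\qquad\text{on }\bar B\times[-\tau,\tau].
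\]
There is $\chi_0>0$, independent of $\Lambda$, such that where $\chi\leq\chi_0$ the first two derivatives of $\chi$ are small enough for $\Psi$ to satisfy (i). Where $\chi\geq\chi_0$ we have $\partial_t\Psi\geq a-\sigma+\Lambda\chi_0/3$, while $\nabla^2\Psi$ is bounded independently of $\Lambda$. So (ii) holds there for large $\Lambda$. Fix such a $\Lambda$, and let
\[
\Phi=\Psi-\frac{\sigma\tau}{4}-\lambda x_1\qquad\text{for }x_1\geq0,
\]
where $\lambda>0$ is so small that $\lambda r<\sigma\tau/4$ and that (i) or (ii) still holds at every point. Then $\Phi>0$ on $\partial B$. On $Q_0$ we have $\partial_{x_1}\Phi=-\lambda$, so (B2) holds for large $m$. Hence $\Phi$ is an $m$-barrier on $[-\tau,\tau]$, and $\Phi(0,0)<0$.

On the compact set $Y=\{\Phi(\cdot,-\tau)\leq0\}$ we have $\psi(\cdot,-\tau)<\sigma\tau/2$, and by symmetry the same holds on $Y^*$. By \eqref{psi_above}, $\varphi(\cdot,-\tau)<0$ on $Y\cup Y^*$, so $Y\cup Y^*\subseteq W_{-\tau}$. Cover $Y\cap\Omega$ by finitely many small cubes in $\Omega$, so that their union $E$ satisfies $\bar E\cup\bar E^*\subseteq B\cap W_{-\tau}$. Proposition \ref{mirror_prop} gives a flow in $\bar B$ that starts at time $-\tau$ from the polyhedral measure $\nu_m[E]$, and at time $0$ contains a disc of $Q_0$ at the origin.

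Since $W$ is open, the initial measure of this flow stays available after a small rigid motion of $\R^n$ and a small shift of time, and the track up to the final time stays in $O$. By Lemma \ref{restart_lemma}, all triples close to $(0,0,Q_0)$ are reachable. Thus $(0,0,Q_0)\in\mathcal A$, and Lemma \ref{turn_lemma} gives $Z\in W$.
\end{proof}

\subsection{Conclusion}\label{concl_sec}
\begin{proof}[Proof of Thm. \ref{reach_thm}]
Define $W$ by \eqref{W_def}. By Lemma \ref{restart_lemma}(1), it is enough to show that $K\subseteq W$. Let $D=(\R^n\times[0,\infty))\setminus W$, which is closed, and suppose that $K\cap D\neq\emptyset$. This intersection is a compact subset of $O$, and by Lemma \ref{short_lemma} it does not meet $\{t=0\}$.

For $\de>0$, minimize
\[
\Theta(p,t,q,s)=\frac{|p-q|^4+(t-s)^2}{\de}+t
\]
over $(p,t)\in K$ and $(q,s)\in D$. The minimum is bounded independently of $\de$, so as $\de\to0$ the minimizing points approach $K\cap D$. Fix $\de$ small enough that, at a minimum point $(p,t,q,s)$, we have $t,s>0$ and $(q,s)\in O$. Write
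\[
a=\frac{2(t-s)}{\de},\qquad v=\frac{4|p-q|^2(q-p)}{\de}.
\]
The function $-\Theta(\cdot,\cdot,q,s)$, restricted to $K$, has a maximum at $(p,t)$, with time derivative $-1-a$ and gradient $v$. The function $\Theta(p,t,\cdot,\cdot)-\min\Theta$ vanishes at $(q,s)$ and is negative only on $W$. At $(q,s)$ it has time derivative $-a$ and gradient $v$.

Suppose that $p=q$. Then both functions have vanishing spatial gradient and Hessian. Definition \ref{wsf_def} gives $-1-a\geq0$. Since $(q,s)\notin W$, Proposition \ref{super_prop}(b) gives $-a\leq0$. These two inequalities contradict each other.

Suppose that $p\neq q$, so $v\neq0$. We apply the theorem on sums \cite[Thm. 3.2]{CIL} to the zero functions on the locally compact sets $K$ and $D$, and to the test function $\Theta$. It gives symmetric matrices $A_1,A_2$ of size $n+1$ such that the differential of $\Theta$ in $(p,t)$, together with $A_1$, is a limiting second order super-jet of $0$ on $K$, and the differential in $(q,s)$, together with $A_2$, is one on $D$. The Hessian of $\Theta$ annihilates the diagonal, so the matrix inequality in that theorem gives $A_1+A_2\leq0$. Let $A_1',A_2'$ be the spatial blocks.

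A super-jet of $0$ on a set yields, after an arbitrarily small increase of its quadratic part, a polynomial that vanishes at the base point and is non-negative on the set nearby. On $K$ we apply Definition \ref{wsf_def} to the negative of this polynomial. On $D$ we apply Proposition \ref{super_prop}(a) to the polynomial itself, recalling that the base point is not in $W$. Passing to the limit, using the continuity of $F$ for $v\neq0$, we obtain
\[
-1-a\geq F(v,-A_1')\geq F(v,A_2')\geq-a,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Thm. \ref{closure_thm}]
A Hausdorff limit of tracks is a weak set flow by Lemma \ref{wsf_lemma}. Conversely, let $K$ be a weak set flow, let $\de>0$, and let $O$ be any open set containing $K$ and contained in its $\de$-neighborhood. Choose finitely many points $(p_j,t_j)$ that are $\de$-dense in $K$. By Theorem \ref{reach_thm}, applied to a small simplex through $p_j$, there is an admissible flow $\mu^j$ with $p_j\in\spt\mu^j_{t_j}$. The sum of these flows is admissible, and its track is within Hausdorff distance $\de$ of $K$.
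\end{proof}

\begin{proof}[Proof of Thm. \ref{main_thm}]
Let $u$ solve \eqref{lsf_eq}. By Properties A and B, every integral Brakke flow starting in $N(X,\de)$ satisfies
\begin{equation}\label{upper}
\spt\mu_t\subseteq\{u(\cdot,t)\leq\de\}.
\end{equation}
Hence the right hand side of \eqref{envelope} is contained in $X_t$.

For the other inclusion, $K=\{u=0\}$ is a weak set flow by Lemma \ref{wsf_lemma}. The set $O=\{u<\de\}$ is open, contains $K$, and has initial slice $N(X,\de)$. By Theorem \ref{reach_thm}, each $p\in X_t$ lies in $\spt\mu_t$ for some integral Brakke flow with track in $O$. This proves \eqref{envelope}. The last assertion follows from the proof of Theorem \ref{closure_thm}, with $O$ the intersection of $\{u<\de\}$ and the $\de$-neighborhood of $K$.
\end{proof}

\begin{proof}[Proof of Cor. \ref{stab_cor}]
The compact sets $\{u(\cdot,t)\leq\de\}$ decrease to $X_t$ as $\de\to0$. If $X_t\subseteq Y$, they lie in $N(Y,\delta)$ for small $\de$, and \eqref{upper} gives the stability statement. Conversely, the stability statement and \eqref{envelope} give $X_t\subseteq N(Y,\delta)$ for every $\delta>0$.
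\end{proof}

\end{document}
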